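\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\G}{\mathscr G}
\newcommand{\OO}{\mathcal O}
\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\dom}{\boldsymbol d}
\newcommand{\ran}{\boldsymbol r}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Skew inverse semigroup rings without disintegration]{Skew inverse semigroup rings and groupoid convolution algebras without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ample groupoids, inverse semigroups, sheaves of rings}

\begin{document}

\begin{abstract}
Gon\c{c}alves and Steinberg proved that the skew rings of non-degenerate inverse semigroup actions with unital domains are exactly the convolution algebras of ample groupoids with coefficients in a sheaf of rings. We give a short proof of both directions, with no Hausdorff or commutativity assumption. It uses neither sheaves of modules nor covariant representations. Instead, the kernel of the natural map is computed directly, one range fiber at a time.
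\end{abstract}

\maketitle

\section{Introduction}

Partial symmetries give rise to rings in two standard ways. An inverse semigroup $S$ acting on a ring $A$ has a skew ring $A\rtimes S$, and an ample groupoid has a convolution algebra, its Steinberg algebra~\cite{St10}. The first is given by generators and relations, while the second consists of functions. To identify the two, one has to show that every linear relation among certain functions follows from the defining relations of the skew ring.

For Hausdorff groupoids and constant coefficients this was done by Beuter and Gon\c{c}alves~\cite{BG}; see~\cite{St21} for a twisted version. In that setting, finitely many compact open bisections can be refined into disjoint ones. This fails in general, because the intersection of two compact open bisections need not be compact. Demeneghi~\cite{De} handled non-Hausdorff groupoids through a universal property of the Steinberg algebra. Cordeiro and Beuter~\cite{CB} treated partial actions, and Cordeiro~\cite{Co} obtained a further generalization from a theory of semigroupoid bundles and their quotients.

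Gon\c{c}alves and Steinberg~\cite{GS} introduced the convolution algebra $\Gamma_c(\G,\OO)$ of an ample groupoid $\G$ with coefficients in a sheaf of rings $\OO$. They proved that it is always a skew inverse semigroup ring~\cite[Theorem~7.1]{GS}, and that every skew ring of a spectral action arises in this way~\cite[Theorem~9.5]{GS}. Theirs is the only proof of this pair of theorems that we know of. It extends the disintegration theorem of~\cite{St14} to sheaf coefficients, turns every unitary module over the skew ring into a $\G$-sheaf of modules, and applies this to the regular module. Covariant systems are then used to compare the skew ring of $S$ with that of its image in the semigroup of bisections.

The aim of this note is to prove both theorems directly. The key observation is that, over a \emph{single} unit $x$, bisections need no refinement: each has at most one arrow with range $x$. So we sort the terms of a relation according to that arrow. Near $x$, the terms in each class can be moved to a common lower bound in $S$, where their coefficients add up to zero. One partition of a compact set of units then finishes the argument. This takes a paragraph and replaces all of the module theory. It does not require $S$ to embed in the semigroup of bisections, so the comparison of two skew rings disappears as well. Most of the remaining verifications reduce to a single identity, $\tau_s\tau_t=\tau_{st}$, for certain endomorphisms $\tau_s$ of $A$.

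The ingredients have precedents. Passing from local to global by a clopen partition is Pierce's method~\cite{Pi}, and it also appears inside the disintegration proofs in~\cite{St14,GS}. Inverse semigroup actions by endomorphisms go back to Lausch~\cite{La}, and the resulting formula for the product appears in~\cite[Remark~3.2]{GS} and~\cite{DKS}. The closest relatives of our kernel computation are the descriptions of compactly supported sections over a non-Hausdorff space in terms of a Hausdorff cover, due to Crainic and Moerdijk~\cite{CM} and to Buss and Meyer~\cite[Appendix~B]{BM}; see also~\cite{Co,MRY}. Such descriptions offer another route to the kernel. By localizing in the unit space we avoid the Mayer--Vietoris induction over the cover, and we never consider sections over the possibly non-compact intersections of bisections. None of these results is assumed below. Beyond elementary facts on inverse semigroups, ample groupoids and sheaves, we quote only Stone duality and the construction of the groupoid of germs.

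Sections~\ref{s:prelim}--\ref{s:conv} contain the definitions, the partition lemma and the endomorphisms $\tau_s$. In Section~\ref{s:iso} we compute the kernel and realize convolution algebras as skew rings (Theorem~\ref{t:iso}). Section~\ref{s:pierce} derives the Pierce representation from the same lemma. In Section~\ref{s:main} we realize skew rings as convolution algebras (Theorem~\ref{t:main}).

\section{Inverse semigroups and groupoids}\label{s:prelim}

We begin by fixing notation and isolating the one compactness argument that we need.

\subsection{Inverse semigroups}
Our reference is~\cite{Law}. The inverse of an element $s$ of an inverse semigroup $S$ is written $s^*$, and $E(S)$ is the set of idempotents. The natural partial order is given by $u\leq s$ if $u=su^*u$. Homomorphisms preserve inverses and the order. Partial maps are always composed on the largest possible domain.

\subsection{Generalized Stone spaces}
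A \emph{generalized Stone space} is a Hausdorff space $X$ with a basis of compact open sets. The letter $K$ will always denote a compact open subset of such a space. We say that a statement holds \emph{for $K$ near $x$} if $x$ has a neighborhood $V$ such that the statement holds for all $K\subseteq V$. We do not require $x\in K$. If finitely many statements each hold for $K$ near $x$, then so does their conjunction.

\begin{Lemma}\label{l:local}
Let $H$ be a subgroup of an abelian group $M$. Let $\mu$ be a map from the compact open subsets of a generalized Stone space $X$ to $M$ that is additive on disjoint unions. Suppose that, for each $x\in X$, we have $\mu(K)\in H$ for $K$ near $x$. Then $\mu(K)\in H$ for all $K$.
\end{Lemma}
\begin{proof}
Cover $K$ by compact open sets $V_1,\ldots,V_n$, all of whose compact open subsets are sent into $H$. Then $K$ is the disjoint union of the compact open sets $(K\cap V_i)\setminus(V_1\cup\cdots\cup V_{i-1})$.
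\end{proof}

\subsection{Ample groupoids}
A topological groupoid $\G$ is \emph{ample} if its unit space $\G\skel0$ is a generalized Stone space and its domain and range maps $\dom,\ran\colon\G\skel1\to\G\skel0$ are local homeomorphisms. The arrow space $\G\skel1$ may be non-Hausdorff. A \emph{bisection} is a set of arrows on which $\dom$ and $\ran$ are injective. The compact open bisections form an inverse semigroup $\G^a$ under the setwise product. Its order is inclusion, and its idempotents are the compact open subsets of $\G\skel0$.

A homomorphism $S\to\G^a$, $s\mapsto U_s$, satisfies the \emph{germ conditions} if:
\begin{itemize}
\item[(G1)] every arrow belongs to some $U_s$;
\item[(G2)] whenever $\gamma\in U_s\cap U_t$, some $u\leq s,t$ has $\gamma\in U_u$.
\end{itemize}
Condition (G2) extends at once from two elements of $S$ to any finite non-empty set of them. For the inclusion of an inverse subsemigroup these are the germ conditions of~\cite{GS}, but we do not assume injectivity.

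A \emph{Boolean action} of $S$ on a generalized Stone space $X$ is a homomorphism from $S$ to the partial homeomorphisms of $X$, written $X_{s^*}\to X_s$, $x\mapsto sx$, such that the sets $X_s$ are compact open and cover $X$. The arrows of its \emph{groupoid of germs} $S\ltimes X$ are the classes $[s,x]$ with $x\in X_{s^*}$. Here $[s,x]=[t,y]$ when $x=y$ and $x\in X_{u^*}$ for some $u\leq s,t$. The structure maps are
\[\dom([s,x])=x,\qquad \ran([s,x])=sx,\qquad [s,tx][t,x]=[st,x],\]
where $x\in X_e$ is identified with $[e,x]$ for $e\in E(S)$. The sets $\{[s,x]\mid x\in K\}$ with $K\subseteq X_{s^*}$ are a basis for a topology making $S\ltimes X$ an ample groupoid with unit space $X$, and
\begin{equation}\label{eq:Us}
s\longmapsto U_s=\{[s,x]\mid x\in X_{s^*}\}
\end{equation}
is a homomorphism into $(S\ltimes X)^a$; see~\cite{Ex,St10}. It satisfies (G1) and (G2) by the definition of a germ.

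\section{Spectral actions and their skew rings}\label{s:skew}

Rings are associative, but need not be unital or commutative. An \emph{action} $\alpha$ of $S$ on a ring $A$ consists of isomorphisms $\alpha_s\colon D_{s^*}\to D_s$ between two-sided ideals of $A$, with $\alpha_s\alpha_t=\alpha_{st}$ as partial maps. In particular, $\alpha_{s^*}=\alpha_s\inv$, $D_s=D_{ss^*}$, and $\alpha_e$ is the identity on $D_e$ for $e\in E(S)$.

Following~\cite{GS}, we call $\alpha$ \emph{spectral} if $A=\sum_{e\in E(S)}D_e$ and each $D_s$ has an identity element $1_s=1_{ss^*}$. The idempotent $1_s$ is central in $A$, since $a1_s=1_sa1_s=1_sa$ for all $a\in A$. A spectral action is easier to handle once each $\alpha_s$ is extended to all of $A$.

\begin{Prop}\label{p:tau}
Let $\alpha$ be a spectral action and put $\tau_s(a)=\alpha_s(1_{s^*}a)$ for $a\in A$. Then $\tau_s$ is a ring endomorphism of $A$ that extends $\alpha_s$, has image $D_s$, and sends central idempotents to central idempotents. Moreover,
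\begin{equation}\label{eq:tau}
\tau_s\tau_t=\tau_{st},\qquad \tau_e(a)=1_ea\qquad (s,t\in S,\ e\in E(S)).
\end{equation}
\end{Prop}
\begin{proof}
The map $\tau_s$ is the projection of $A$ onto the direct factor $D_{s^*}$, followed by an isomorphism onto the direct factor $D_s$. This gives everything except $\tau_s\tau_t=\tau_{st}$. Since $\alpha_s\alpha_t=\alpha_{st}$, the isomorphism $\alpha_t$ carries $D_{(st)^*}$ onto $D_{s^*}\cap D_t$, and hence $1_{(st)^*}$ to $1_{s^*}1_t$. Thus $\alpha_t(1_{(st)^*}a)=1_{s^*}\tau_t(a)$. Now apply $\alpha_s$.
\end{proof}

Let $\mathcal L=\bigoplus_{s\in S}D_s\delta_s$, where the $\delta_s$ are formal symbols, with the product
\[(a\delta_s)(b\delta_t)=\alpha_s(\alpha_{s^*}(a)b)\delta_{st}=a\tau_s(b)\delta_{st}.\]
The second equality holds because the endomorphism $\tau_s$ extends $\alpha_s$. By~\eqref{eq:tau}, we have $\tau_s(D_t)=D_{st}$, so the product is well defined, and both bracketings of $(a\delta_s)(b\delta_t)(c\delta_u)$ give $a\tau_s(b)\tau_{st}(c)\delta_{stu}$. Let $\mathcal N$ be the ideal of $\mathcal L$ generated by the elements
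\[a\delta_u-a\delta_s\qquad(u\leq s,\ a\in D_u).\]
The \emph{skew inverse semigroup ring} is $A\rtimes S=\mathcal L/\mathcal N$.

\section{Convolution algebras with coefficients in a sheaf}\label{s:conv}

A \emph{sheaf of rings} $\OO$ on a generalized Stone space $X$ is a local homeomorphism $p\colon E\to X$ whose stalks $\OO_x=p\inv(x)$ are unital rings, such that addition, multiplication and the unit section are continuous. As in any sheaf of abelian groups, the zero section and negation are continuous, and two continuous sections agree on an open set.

Let $\Gamma_c(X,\OO)$ be the ring of continuous sections that vanish off a compact set, with pointwise operations. It contains the central idempotents $\chi_K$, equal to $1$ on $K$ and $0$ elsewhere. Each of its elements $a$ satisfies $a=\chi_Ka$ for some $K$, and
\begin{equation}\label{eq:agree}
a(x)=b(x)\quad\Longrightarrow\quad \chi_Ka=\chi_Kb\ \text{ for $K$ near $x$.}
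\end{equation}

Let $\G$ be an ample groupoid. A \emph{$\G$-sheaf of rings} is a sheaf of rings $\OO$ on $\G\skel0$ with ring homomorphisms $\beta_\gamma\colon\OO_{\dom(\gamma)}\to\OO_{\ran(\gamma)}$ such that units act as identity maps, $\beta_\gamma\beta_\eta=\beta_{\gamma\eta}$, and $(\gamma,v)\mapsto\beta_\gamma(v)$ is continuous on the fiber product $\G\skel1\times_{\dom,p}E$. Each $\beta_\gamma$ is then an isomorphism, and so is unital.

For $a\in\Gamma_c(\G\skel0,\OO)$ and $U\in\G^a$, define a function on $\G\skel1$ by
\[(a\Delta_U)(\gamma)=\begin{cases}a(\ran(\gamma)),&\text{if }\gamma\in U,\\ 0\in\OO_{\ran(\gamma)},&\text{otherwise.}\end{cases}\]
Since $\ran$ maps $U$ homeomorphically onto a compact open set, these are exactly the functions $f\colon\G\skel1\to E$ with $p\circ f=\ran$ that are continuous on $U$ and zero off $U$. Injectivity of $\ran$ on bisections gives, for $U,V\in\G^a$,
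\begin{equation}\label{eq:move}
a\Delta_U=a\Delta_V\quad\text{if $a$ vanishes off $\ran(U\cap V)$.}
\end{equation}

The \emph{convolution algebra} $\Gamma_c(\G,\OO)$ of~\cite{GS} is the group generated by all the $a\Delta_U$ under pointwise addition, with the product
\[(f\ast g)(\gamma)=\sum_{\eta\zeta=\gamma}f(\eta)\beta_\eta(g(\zeta)).\]
The sum is finite, because a bisection has at most one arrow with a given range, and it is additive in $f$ and in $g$. There is no need to check that $\Gamma_c(\G,\OO)$ is closed under $\ast$ or that $\ast$ is associative. Both facts follow from the proof of Theorem~\ref{t:iso} with $S=\G^a$, which maps the ring $\mathcal L$ onto $\Gamma_c(\G,\OO)$ preserving sums and products.

\section{Convolution algebras as skew rings}\label{s:iso}

Throughout this section, $\G$ is an ample groupoid, $\OO$ is a $\G$-sheaf of rings, and $s\mapsto U_s$ is a homomorphism $S\to\G^a$ satisfying the germ conditions. Put
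\[A=\Gamma_c(\G\skel0,\OO),\qquad X_s=\ran(U_s),\qquad D_s=\chi_{X_s}A.\]
Note that $X_s=U_{ss^*}$ and $X_{s^*}=\dom(U_s)$. For $a\in A$, let $\tau_s(a)$ be the section that vanishes off $X_s$ and satisfies
\begin{equation}\label{eq:geom}
\tau_s(a)(\ran(\gamma))=\beta_\gamma(a(\dom(\gamma)))\qquad(\gamma\in U_s).
\end{equation}

\begin{Prop}\label{p:action}
The restrictions $\alpha_s=\tau_s|_{D_{s^*}}$ form a spectral action of $S$ on $A$, and the $\tau_s$ are the endomorphisms attached to it by Proposition~\ref{p:tau}.
\end{Prop}
\begin{proof}
The section $\tau_s(a)$ is continuous, as $\ran|_U$ is a homeomorphism onto the clopen set $X_s$ for $U=U_s$. So $\tau_s$ is a ring homomorphism $A\to D_s$. From $U_sU_t=U_{st}$ and $\beta_\gamma\beta_\eta=\beta_{\gamma\eta}$ we get $\tau_s\tau_t=\tau_{st}$. For $e\in E(S)$, the map $\tau_e$ is multiplication by $\chi_{X_e}$. Hence $\alpha_s\colon D_{s^*}\to D_s$ has inverse $\alpha_{s^*}$, and $\tau_s(a)=\tau_s\tau_{s^*s}(a)=\alpha_s(\chi_{X_{s^*}}a)$.

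For $a\in D_{t^*}$, formula~\eqref{eq:geom} shows that $\tau_t(a)$ vanishes off $\dom(U_s)$ exactly when $a$ vanishes off $\dom(U_sU_t)$. Thus $\alpha_s\alpha_t$ and $\alpha_{st}$ have the same domain, and so they coincide.

Finally, let $a\in A$. By (G1), each unit $x$ lies in some $X_s$, and then $\chi_Ka\in D_{ss^*}$ for $K$ near $x$. Lemma~\ref{l:local} with $\mu(K)=\chi_Ka$ gives $a\in\sum_{e\in E(S)}D_e$.
\end{proof}

\begin{Thm}\label{t:iso}
The additive map $\pi\colon\mathcal L\to\Gamma_c(\G,\OO)$ defined by $\pi(a\delta_s)=a\Delta_{U_s}$ is a surjective ring homomorphism with kernel $\mathcal N$. Hence
\[\Gamma_c(\G\skel0,\OO)\rtimes S\cong\Gamma_c(\G,\OO).\]
\end{Thm}
\begin{proof}
The function $(a\Delta_{U_s})\ast(b\Delta_{U_t})$ vanishes off $U_sU_t=U_{st}$. An arrow $\gamma\in U_{st}$ factors uniquely as $\eta\zeta$ with $\eta\in U_s$ and $\zeta\in U_t$, and the value at $\gamma$ is
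\[a(\ran(\eta))\,\beta_\eta(b(\dom(\eta)))=(a\tau_s(b))(\ran(\gamma)).\]
So $\pi$ is multiplicative.

For surjectivity, take a generator $a\Delta_V$ and put $\mu(K)=(\chi_Ka)\Delta_V$. If $x\notin\ran(V)$, then $\mu(K)=0$ for $K$ near $x$. If $x=\ran(\gamma)$ with $\gamma\in V$, use (G1) to choose $s$ with $\gamma\in U_s$. Then $\ran(V\cap U_s)$ is a neighborhood of $x$, and $\mu(K)=\pi(\chi_Ka\delta_s)$ for all $K$ inside it, by~\eqref{eq:move}. Lemma~\ref{l:local} shows that $a\Delta_V=\mu(\ran(V))$ is in the image of $\pi$.

If $u\leq s$, then $U_u\subseteq U_s$, so $\pi$ kills the generators of $\mathcal N$ by~\eqref{eq:move}. Thus $\mathcal N\subseteq\ker\pi$.

Conversely, let $z=\sum_{s\in F}a_s\delta_s\in\ker\pi$ with $F$ finite, and put
\[\mu(K)=\sum_{s\in F}\chi_Ka_s\delta_s.\]
Since $z=\mu(\bigcup_{s\in F}X_s)$, it suffices by Lemma~\ref{l:local} to fix a unit $x$ and show that $\mu(K)\in\mathcal N$ for $K$ near $x$. The terms with $x\notin X_s$ vanish for $K$ near $x$. For each remaining $s$, exactly one arrow of $U_s$ has range $x$. So the remaining indices are partitioned by the non-empty sets among
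\[F_\gamma=\{s\in F\mid\gamma\in U_s\}\qquad(\ran(\gamma)=x).\]
Consider one such set. By (G2), it has a lower bound $u$ with $\gamma\in U_u$. The section $b=\sum_{s\in F_\gamma}a_s$ satisfies $b(x)=\pi(z)(\gamma)=0$. For $K$ near $x$ we therefore have $K\subseteq X_u$ and, by~\eqref{eq:agree}, $\chi_Kb=0$. Then each $\chi_Ka_s$ lies in $D_u$, and
\[\sum_{s\in F_\gamma}\chi_Ka_s\delta_s\equiv\sum_{s\in F_\gamma}\chi_Ka_s\delta_u=\chi_Kb\,\delta_u=0\pmod{\mathcal N}.\]
Summing over the finitely many non-empty sets $F_\gamma$ gives $\mu(K)\in\mathcal N$ for $K$ near $x$.
\end{proof}

Taking $s\mapsto U_s$ to be an inclusion, we recover~\cite[Theorem~7.1]{GS}.

\begin{Cor}\label{c:sub}
Let $S$ be an inverse subsemigroup of $\G^a$ satisfying the germ conditions, for instance $\G^a$ itself. Then $a\delta_U+\mathcal N\mapsto a\Delta_U$ is an isomorphism $\Gamma_c(\G\skel0,\OO)\rtimes S\to\Gamma_c(\G,\OO)$. In particular, it identifies the unitary modules of the two rings.
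\end{Cor}

\section{The Pierce representation}\label{s:pierce}

To apply Theorem~\ref{t:iso} to an abstract ring, we must write that ring as a ring of sections. This was done by Pierce~\cite{Pi} in the unital case and extended in~\cite[Theorem~8.5]{GS}. We include a proof based on Lemma~\ref{l:local}.

Let $A$ be a ring and let $B$ be its generalized Boolean algebra of central idempotents, with operations $b\wedge c=bc$, $b\vee c=b+c-bc$ and $b\setminus c=b-bc$. Assume that every $a\in A$ satisfies $a=ba$ for some $b\in B$. The \emph{Pierce spectrum} $\wh A$ is the set of non-zero homomorphisms $\lambda\colon B\to\{0,1\}$, with the sets $K(b)=\{\lambda\mid\lambda(b)=1\}$ as a basis. Stone duality~\cite{Sto} says that $\wh A$ is a generalized Stone space and that $b\mapsto K(b)$ is an isomorphism of $B$ onto the generalized Boolean algebra of compact open subsets of $\wh A$. We write $K\mapsto b_K$ for its inverse.

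For $\lambda\in\wh A$, the set
\[I_\lambda=\{a\in A\mid ba=0\text{ for some $b\in B$ with }\lambda(b)=1\}\]
is a directed union of ideals, and hence an ideal. Put $\OO_{A,\lambda}=A/I_\lambda$ and $\wh a(\lambda)=a+I_\lambda$. If $\wh a(\lambda)=\wh c(\lambda)$, then $b(a-c)=0$ for some $b$ with $\lambda(b)=1$, so $\wh a$ and $\wh c$ agree on the neighborhood $K(b)$ of $\lambda$. It follows that the sets $\wh a(K)$ are a basis for a topology on $E=\coprod_\lambda\OO_{A,\lambda}$, in which each $\wh a$ is a homeomorphism onto an open set. The projection $p\colon E\to\wh A$ is therefore a local homeomorphism.

\begin{Prop}\label{p:pierce}
These data form a sheaf of rings $\OO_A$ on $\wh A$. The map $a\mapsto\wh a$ is an isomorphism $A\to\Gamma_c(\wh A,\OO_A)$ taking $b_K$ to $\chi_K$.
\end{Prop}
\begin{proof}
Let $b\in B$. If $\lambda(b)=1$, then $\wh b(\lambda)$ is the identity of $\OO_{A,\lambda}$, as $b(a-ba)=0$ for all $a$. If $\lambda(b)=0$, choose $c\in B$ with $\lambda(c)=1$. Then $\lambda(c\setminus b)=1$ and $(c\setminus b)b=0$, so $\wh b(\lambda)=0$. Thus the stalks are unital, $\wh{b_K}=\chi_K$, and the unit section is continuous.

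For $a,c\in A$, the pairs $(\wh a(\lambda),\wh c(\lambda))$ form an open subset of $E\times_{p,p}E$. These subsets cover $E\times_{p,p}E$, and on them the sum and product are $\wh{a+c}(\lambda)$ and $\wh{ac}(\lambda)$, which are continuous in $\lambda$. So $\OO_A$ is a sheaf of rings. Each $a$ equals $b_Ka$ for some $K$, and then $\wh a$ vanishes off $K$. Hence $a\mapsto\wh a$ is a ring homomorphism into $\Gamma_c(\wh A,\OO_A)$.

Suppose that $\wh a=0$. For each $\lambda$, the definition of $I_\lambda$ gives $b_Ka=0$ for $K$ near $\lambda$. By Lemma~\ref{l:local}, $b_Ka=0$ for all $K$, and so $a=0$.

Let $f\in\Gamma_c(\wh A,\OO_A)$. Given $\lambda$, choose $a$ with $f(\lambda)=\wh a(\lambda)$. Then $\chi_Kf=\wh{b_Ka}$ for $K$ near $\lambda$, by~\eqref{eq:agree}. By Lemma~\ref{l:local}, the image contains every $\chi_Kf$, and so it contains $f$.
\end{proof}

\section{Skew rings as convolution algebras}\label{s:main}

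Now let $\alpha$ be any spectral action of $S$ on a ring $A$, with endomorphisms $\tau_s$ as in Proposition~\ref{p:tau}. Each $a\in A$ lies in a sum $D_{e_1}+\cdots+D_{e_n}$, and then $a=(1_{e_1}\vee\cdots\vee1_{e_n})a$. So Section~\ref{s:pierce} applies to $A$. Taking $a\in B$ shows also that the compact open sets $X_s=K(1_s)$ cover $\wh A$.

Each $\tau_s$ restricts to an endomorphism of $B$. For a homomorphism $\lambda\colon B\to\{0,1\}$, possibly zero, we may therefore put $s\lambda=\lambda\circ\tau_{s^*}$; that is,
\[(s\lambda)(b)=\lambda(\alpha_{s^*}(1_{ss^*}b)).\]

\begin{Prop}\label{p:boolean}
The maps $X_{s^*}\to X_s$, $\lambda\mapsto s\lambda$, form a Boolean action of $S$ on $\wh A$.
\end{Prop}
\begin{proof}
By~\eqref{eq:tau}, we have $s(t\lambda)=(st)\lambda$, and $e\lambda=\lambda(1_e)\lambda$ for $e\in E(S)$. If $\lambda\in X_{s^*}$, then $s^*(s\lambda)=\lambda\neq0$. Otherwise, $s\lambda=s(s^*s\lambda)=0$. Hence $X_{s^*}=\{\lambda\mid s\lambda\neq0\}$. It follows that $s$ maps $X_{s^*}$ bijectively to $X_s$ with inverse $s^*$, and that the composite of the partial maps given by $s$ and $t$ is the one given by $st$. They are continuous because the preimage of $K(b)$ under $s$ is $K(\tau_{s^*}(b))$.
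\end{proof}

Let $\G=S\ltimes\wh A$, with bisections $U_s$ as in~\eqref{eq:Us}.

\begin{Prop}\label{p:gsheaf}
The formula
\begin{equation}\label{eq:beta}
\beta_{[s,\lambda]}(\wh a(\lambda))=\wh{\tau_s(a)}(s\lambda)
\end{equation}
makes $\OO_A$ a $\G$-sheaf of rings.
\end{Prop}
\begin{proof}
Let $\lambda\in X_{s^*}$. If $ba=0$ and $\lambda(b)=1$, then $\tau_s(b)\tau_s(a)=0$ and $(s\lambda)(\tau_s(b))=(s^*s\lambda)(b)=1$. So $\tau_s(I_\lambda)\subseteq I_{s\lambda}$, and $\tau_s$ induces a ring homomorphism $\OO_{A,\lambda}\to\OO_{A,s\lambda}$.

By~\eqref{eq:tau}, these homomorphisms compose according to the product of $S$, and an idempotent $e$ with $\lambda\in X_e$ induces the identity of $\OO_{A,\lambda}$. In particular, if $u\leq s$ and $\lambda\in X_{u^*}$, then $u=s(u^*u)$ and $s$ induce the same map on $\OO_{A,\lambda}$. Thus~\eqref{eq:beta} depends only on the germ, and $\beta$ respects units and products.

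The sets $U_s\times\wh a(\wh A)$ cut out an open cover of $\G\skel1\times_{\dom,p}E$. On each of them the action is the continuous map $(\gamma,v)\mapsto\wh{\tau_s(a)}(\ran(\gamma))$.
\end{proof}

The groupoid and the sheaf just constructed are those of~\cite[Section~9]{GS}, so the following is~\cite[Theorem~9.5]{GS}.

\begin{Thm}\label{t:main}
For every spectral action of an inverse semigroup $S$ on a ring $A$, the rule $a\delta_s+\mathcal N\mapsto\wh a\Delta_{U_s}$ defines a ring isomorphism
\[A\rtimes S\cong\Gamma_c(S\ltimes\wh A,\OO_A).\]
\end{Thm}
\begin{proof}
The homomorphism $s\mapsto U_s$ satisfies the germ conditions, so Proposition~\ref{p:action} gives a spectral action of $S$ on $\Gamma_c(\wh A,\OO_A)$. Write $\tau_s'$ for its endomorphisms. Then $\tau'_s(\wh a)=\wh{\tau_s(a)}$ for all $a\in A$. Indeed, the two sides agree on $X_s$ by~\eqref{eq:geom} and~\eqref{eq:beta}. Off $X_s$, the left side vanishes by definition, and the right side vanishes because $\tau_s(a)=1_s\tau_s(a)$.

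A spectral action is determined by its endomorphisms, since $D_s=\tau_s(A)$ and $\alpha_s=\tau_s|_{D_{s^*}}$. The isomorphism of Proposition~\ref{p:pierce} therefore identifies the two actions, and Theorem~\ref{t:iso} gives
\[A\rtimes S\cong\Gamma_c(\wh A,\OO_A)\rtimes S\cong\Gamma_c(S\ltimes\wh A,\OO_A).\qedhere\]
\end{proof}

\begin{Rmk}
As in~\cite[Remark~9.6]{GS}, one can use a smaller unit space. Sections~\ref{s:pierce} and~\ref{s:main} apply word for word to any generalized Boolean algebra $B$ of central idempotents that contains all the $1_e$ and is invariant under all the $\tau_s$. Invariance is what allows $S$ to act on the Stone space of $B$. The algebra generated by the $1_e$ is one such choice, because $\tau_s(1_e)=1_{ses^*}$.
\end{Rmk}

\end{document}
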